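\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathptmx}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\ep}{\epsilon}
\newcommand{\GSL}{\begin{itemize}\item \textit{\textbf{\underline{Verification of GSL}:}}\end{itemize}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \textit{#2}\medskip}

\title{{\Large\bf Brans-Dicke Cosmology: Thermodynamic viability of the general solution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}
\begin{abstract}
The Generalized Second Law of Thermodynamics (GSL) on the apparent horizon is examined for the general homogeneous and isotropic solution of Brans-Dicke theory. For $\omega>0$, any spatial curvature, and any mixture of radiation with dust or vacuum energy, a big bang model is shown to obey the GSL throughout its expansion if and only if it satisfies the original initial condition of Brans and Dicke. Every other flat or open model starts obeying the law at a single instant and does so ever after. In the Einstein frame, a flat universe with radiation and dust can be viable at all times if and only if $\omega\geq-9/8$ or $\omega<-3/2$. Among ghost-free theories, only those with $\omega>0$ pass the test in both the Einstein and the Jordan frame. The thermodynamic preference for a negative $\omega$, found earlier from special solutions, therefore does not hold in general.
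\end{abstract}

\section{Introduction}

Brans-Dicke theory (BDT) \cite{BD61} replaces Newton's constant by a scalar field $\phi$ at the cost of one dimensionless parameter $\omega$. Different problems ask for very different values of this parameter. Solar system experiments require $\omega\gtrsim4\times10^4$ \cite{cassini}. An accelerated expansion without dark energy has been obtained for small negative values below $-3/2$ \cite{NBDP}, where the scalar field is a ghost. An independent criterion for $\omega$ would therefore be useful. \\

Horizon thermodynamics has been put forward as such a criterion. The work closest to the present one is that of Duary and Banerjee \cite{DB,thesis}, who tested the Generalized Second Law (GSL) for flat models in the Einstein frame. They found that pure radiation passes the test only for $\omega<-3/2$, and that a power law solution for dust passes it for $\omega>-1$ and for $\omega<-5/3$. They concluded that thermodynamics supports a negative $\omega$. Bhattacharya and Debnath \cite{BhD} studied an extension of BDT with a potential and a variable $\omega$. Abdolmaleki, Najafi and Karami \cite{ANK} formulated the GSL in the Jordan frame with the Wald entropy, and verified it numerically for one dust solution with $\omega=1.2$. Recently Patle, Singh and Garg \cite{PSG} applied the test of \cite{DB} to a model with a variable vacuum energy, assuming $\phi$ to be a power of the scale factor. These investigations test particular solutions. \\

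Here the test is decided without solving the field equations. It depends only on the sign of the Ricci scalar, and this sign is controlled by an exact identity, equation \eqref{main} below. The identity allows us to treat arbitrary initial data, mixtures of fluids and spatial curvature together. \\

The outcome differs considerably from that of \cite{DB}. The failure of a positive $\omega$ is a feature of \emph{pure} radiation. With any amount of dust there are solutions which obey the GSL from the big bang onwards, through the radiation, dust and vacuum eras, for every $\omega>0$. They are exactly the solutions singled out by the initial condition of Brans and Dicke. The sharp lower bound on $\omega$ is found for a single fluid and for a mixture of radiation and dust. The Jordan frame is also treated, both with the area entropy and with the Wald entropy. \\

Section 2 contains the field equations and the identity. Section 3 applies the thermodynamic test to a general fluid, to the radiation and dust eras, to mass thresholds, and in the Jordan frame. Section 4 contains some concluding remarks.

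\section{Brans-Dicke Theory in Einstein frame}

With $8\pi G_0=1$, and with a tilde marking the Jordan frame, the action is
\begin{equation}\label{action}
\mathcal{A}=\int\sqrt{-\tilde g}\left[\frac12\left(\phi\tilde\Ric-\omega\frac{\phi_{,\alpha}\phi^{,\alpha}}{\phi}\right)+\mathcal{L}_M\right]d^4x,\qquad \phi>0 .
\end{equation}
The Einstein frame metric is $g_{\mu\nu}=\phi\tilde g_{\mu\nu}$ \cite{dicke62}. For a Friedmann-Robertson-Walker spacetime with curvature index $k$,
\begin{equation}
a=\sqrt{\phi}\,\ta,\qquad dt=\sqrt{\phi}\,d\tilde t,\qquad \rho=\tilde\rho/\phi^2,\qquad p=\tilde p/\phi^2 .
\end{equation}
We write $\psi=\ln\phi$, $H=\dot a/a$, $\tau=\rho-3p$ and $\ep=2\omega+3\neq0$. The theory is ghost-free for $\ep>0$. The field equations are
\begin{equation}\label{field}
3\Big(H^2+\frac{k}{a^2}\Big)=\rho_t,\qquad 2\Big(\dot H-\frac{k}{a^2}\Big)=-(\rho_t+p_t),\qquad \ddot\psi+3H\dot\psi=\frac{\tau}{\ep},
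\end{equation}
where $\rho_t=\rho+\frac{\ep}{4}\dot\psi^2$ and $p_t=p+\frac{\ep}{4}\dot\psi^2$. \\

Matter is conserved in the Jordan frame, and we take $\tilde\rho$ and $\tilde p$ to be smooth functions of $\ta\in(0,\infty)$. The ratio $w=p/\rho$ need not be constant. Define
\begin{equation}\label{Sigma}
\Sigma(\ta)=\ta^4\tilde\tau=a^4\tau=\frac{d(\ta^4\tilde\rho)}{d\ln\ta},
\end{equation}
the last equality being the conservation law. Unless stated otherwise, we assume:
\begin{itemize}
\item[(A)] $\tilde\rho>0$ and $w_0\leq w<\frac13$, for some constant $w_0\geq-1$;
\item[(B)] $\Sigma$ is a nondecreasing function of $\ta$.
\end{itemize}
Both conditions hold for any mixture $\tilde\rho=\sum_iC_i\,\ta^{-3(1+w_i)}$ with $C_i>0$ and $-1\leq w_i\leq\frac13$, other than pure radiation. Indeed $\Sigma=\sum_i(1-3w_i)C_i\,\ta^{1-3w_i}$, and $w_0=\min w_i$. Collisionless massive particles may be added, since a particle of mass $m$ and comoving momentum $\kappa$ contributes the increasing function $m^2\ta^2/\sqrt{m^2\ta^2+\kappa^2}$ to $\Sigma$. By (A) and \eqref{Sigma}, $\ta^4\tilde\rho$ is increasing. Thus $\ta^4\tilde\rho$ and $\Sigma\leq4\ta^4\tilde\rho$ are bounded as $\ta\to0$. \\

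The wave equation can be written as
\begin{equation}\label{P}
\dot P=\frac{a^3\tau}{\ep},\qquad P=a^3\dot\psi=\ta^3\frac{d\phi}{d\tilde t}.
\end{equation}
For $\ep>0$ the function $P$ is strictly increasing, so it has a limit $Q\in[-\infty,\infty)$ at the beginning of the evolution. The choice $Q=0$ is the initial condition of Brans and Dicke \cite{BD61}. The role of $Q$ in the early dynamics is discussed in \cite{KE}. \\

The Ricci scalar is $\Ric=6(\dot H+2H^2+k/a^2)=\tau-\frac{\ep}{2}\dot\psi^2$. Consider
\begin{equation}\label{W}
W=a^6\Ric=\phi\,\ta^2\Sigma-\frac{\ep}{2}P^2 .
\end{equation}
By \eqref{P}, the time derivative of $\frac{\ep}{2}P^2$ is $a^6\tau\dot\psi=\ta^2\Sigma\,\dot\phi$. This cancels the term containing $\dot\phi$ in the derivative of $\phi\,\ta^2\Sigma$, and leaves
\begin{equation}\label{main}
\boxed{\ \frac{d}{dt}\big(a^6\Ric\big)=\phi\,\frac{d}{dt}\big(\ta^2\Sigma\big)\ }
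\end{equation}
for every $k$ and $\omega$. Under (A) and (B) the derivative of $\ta^2\Sigma$ with respect to $\ta$ is positive. Hence $W$ increases whenever the Jordan frame expands.

\section{The Thermodynamic Consideration}

We use the prescription of \cite{DB}, for general $k$. The apparent horizon has radius $R_h=(H^2+k/a^2)^{-1/2}$, volume $V_h=\frac43\pi R_h^3$ and entropy $S_h=8\pi^2R_h^2$ \cite{BakRey}. Put
\begin{equation}\label{s}
s=\frac{\dot R_h}{HR_h}=-R_h^2\Big(\dot H-\frac{k}{a^2}\Big),\qquad\text{so that}\qquad \rho_t+p_t=\frac{2s}{R_h^2},\qquad \Ric=\frac{6(2-s)}{R_h^2}.
\end{equation}
The Hayward-Kodama temperature \cite{hayward} is
\begin{equation}\label{T}
T_h=\frac{2-s}{4\pi R_h}=\frac{R_h\Ric}{24\pi}.
\end{equation}
The contents of the horizon are assumed to be at this temperature, with $T_h\,dS_{in}=d(\rho_tV_h)+p_t\,dV_h$. Using $\dot\rho_t=-3H(\rho_t+p_t)$, one finds
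\begin{equation}\label{Stot}
\dot S_h=16\pi^2HR_h^2\,s,\qquad \dot S_{in}=32\pi^2HR_h^2\,\frac{s(s-1)}{2-s},\qquad \dot S_{tot}=\dot S_h+\dot S_{in}=\frac{96\pi^2Hs^2}{\Ric}.
\end{equation}
For $k=0$ this is the rate obtained in \cite{DB}. We say that the GSL holds when $\dot S_{tot}$ is finite and nonnegative. If $\Ric\leq0$ then $s\geq2$, and $\dot S_{tot}$ is negative or singular for $H>0$. So \emph{in an expanding universe the GSL holds if and only if $W>0$}. \\

Faraoni \cite{faraoni} showed that $\Ric>0$ is the condition for the apparent horizon to be trapping and to have a positive temperature. This is the physical content of the test. If $|T_h|$ were used, both rates in \eqref{Stot} would be positive for $s>2$, and every expanding model would pass. Our statements that the GSL holds are valid with either convention, while a failure always means $T_h\leq0$.

\subsection{A General Fluid}

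\subsubsection{\underline{Case-I : $\omega<-3/2$}}

Both terms of $\Ric=\tau-\frac{\ep}{2}\dot\psi^2$ are nonnegative, and the first is positive. The GSL thus holds for every solution and every $k$, whenever $H>0$ and the horizon exists. This includes the dust solutions with $\omega<-5/3$ of \cite{DB}. It is a consequence of the negative kinetic energy of the ghost, and does not depend on whether the universe accelerates.

\subsubsection{\underline{Case-II : $k\leq0$, $\omega>-1/(1-w_0)$}}\label{caseII}

Define
\begin{equation}
c=\frac{1-3w}{1-w},\qquad c_0=\frac{1-3w_0}{1-w_0},\qquad v_0=\frac{c_0}{\ep}.
\end{equation}
Then $0<c\leq c_0\leq2$, and the condition on $\omega$ reads $\ep>c_0$, i.e., $0<v_0<1$. It is met for all the admissible fluids if $\omega>-1/2$.

As $\rho_t>0$ and $k\leq0$, $H$ cannot vanish, and we take $H>0$. Let a prime denote differentiation with respect to $N=\ln a$. We use variables of the kind familiar from \cite{DN,HW},
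\begin{equation}\label{vars}
v=\frac{\dot\psi}{2H},\qquad \Omega=\frac{\rho}{3H^2}>0,\qquad \Omega_k=-\frac{k}{a^2H^2}\geq0,\qquad \Omega+\Omega_k=1-\frac{\ep v^2}{3}.
\end{equation}
The deceleration parameter is $q=\frac23\ep v^2+\frac12(1+3w)\Omega$, and the wave equation is $v'=-(2-q)v+\frac{3}{2\ep}(1-3w)\Omega$. Therefore
\begin{equation}\label{v}
(\ln\ta)'=1-v,\qquad v'=-2\Omega_kv+\frac32(1-w)\,\Omega\Big(\frac{c}{\ep}-v\Big).
\end{equation}
Also
\begin{equation}\label{Rv}
\frac{\Ric}{3H^2}=(1-3w)\Omega-\frac23\ep v^2\leq(1-w)(c-\ep v^2),
\end{equation}
with equality for $k=0$. Since $|v|<\sqrt{3/\ep}$ and $(\ln H)'=-(1+q)\in[-3,0]$, the quantities $\psi$, $\ln\ta$, $\ln H$ and $\dot\psi$ are bounded on bounded intervals of $N$. Every solution thus extends to all real $N$, with the big bang at $N=-\infty$.

As $\frac32(1-w)\geq1$, equation \eqref{v} gives
\begin{equation}\label{ineq}
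v'\leq-(v-v_0)\Big(1-\frac{\ep v^2}{3}\Big)\qquad\text{whenever } v>v_0 .
\end{equation}
We now establish four properties of the solutions, none of which uses (B).

\begin{itemize}
\item[(a)] \emph{One has $\limsup_{N\to\infty}v\leq v_0$.} For any $\delta>0$, while $v\geq v_0+\delta$, \eqref{ineq} makes $v$ decrease at a rate bounded away from zero. So $v$ drops below $v_0+\delta$ and cannot return.

\item[(b)] \emph{If $|v|\leq\sqrt{v_0}$ for all $N$, then $Q=0$.} In this case $\ta\to0$ as $N\to-\infty$, and $\ep v^2\leq c_0\leq2$. By \eqref{vars},
\begin{equation}
\frac{\ep P^2}{12}=\frac{\ep v^2}{3-\ep v^2}\Big(\frac{a^2\,\ta^4\tilde\rho}{3}-ka^4\Big)\longrightarrow0 .
\end{equation}

\item[(c)] \emph{One has $Q=0$ if and only if $0<v\leq v_0$ for all $N$.} The ``if'' part follows from (b). If $v\leq0$ at some instant, then $Q<0$, because $P$ is strictly increasing. If $v(N_1)>v_0$, then \eqref{ineq} gives $v\geq v(N_1)$ for $N\leq N_1$. Integrating \eqref{ineq} and using the boundedness of $v$, we get $\int_{-\infty}^{N_1}(1-\ep v^2/3)\,dN<\infty$. Hence
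\begin{equation}
(\ln P)'=\frac{3(1-3w)\Omega}{2\ep v}\leq\frac{6}{c_0}\Big(1-\frac{\ep v^2}{3}\Big)
\end{equation}
is integrable on $(-\infty,N_1]$, and $Q>0$.

\item[(d)] \emph{For any values of $a$ and $\phi$ at a given instant there is a solution with $Q=0$.} Let the value of $v$ at that instant range over the interval $|v|<\sqrt{3/\ep}$, with $H$ fixed by \eqref{vars}. Consider the values for which $v<0$ at some time, and those for which $v>v_0$ at some time. The two sets are nonempty, and open by continuous dependence on the data. They are disjoint, since $Q<0$ on the first and $Q>0$ on the second. Two such sets cannot cover an interval. For a value in neither set, $0\leq v\leq v_0$ always, and $Q=0$ by (b).
\end{itemize}

\GSL

At any instant with $W\geq0$, equation \eqref{Rv} gives $v^2\leq c/\ep\leq v_0<1$. Then $\ta'>0$, and \eqref{main} gives $W'>0$. Consequently $W$ has at most one zero, and once it is nonnegative it is positive ever after.

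Next, $W$ does become positive. Write $\Ric=\tau(1-u)$ with $u=\ep P^2/(2\phi\,\ta^2\Sigma)$, and suppose that $u\geq1$ for all $N$. Let $\sigma=d\ln\Sigma/d\ln\ta\geq0$. Since $2P'/P=2v/u$,
\begin{equation}
(\ln u)'=-(2+\sigma)(1-v)-2v\Big(1-\frac1u\Big).
\end{equation}
The right hand side is at most $-2$ for $v<0$, and at most $-2(1-v)$ for $0<v<1$. By (a), $(\ln u)'\leq-(1-v_0)$ for large $N$. This contradicts $u\geq1$.

Finally, if $Q=0$ then $v<1$ always by (c), so $W$ is strictly increasing. As $W\geq-\ep P^2/2\to0$ at the big bang, $W>0$ throughout. Conversely, if $W>0$ throughout, then $|v|\leq\sqrt{v_0}$ by \eqref{Rv}, and $Q=0$ by (b). We have proved the following.

\result{1}{Assume (A), (B), $k\leq0$ and $\omega>-1/(1-w_0)$. An expanding solution obeys the GSL at all times if and only if $Q=0$, and such solutions exist for any prescribed present values of $a$ and $\phi$. Every other expanding solution violates the GSL up to one instant and obeys it at all later times.}

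\subsubsection{\underline{Case-III : any $k$, $\omega>-3/2$}}\label{caseIII}

A closed universe may stop expanding, and need not do so at the same moment in the two frames. We consider a solution which starts from a big bang with $a\to0$ and $\ta\to0$. By its \emph{expansion phase} we mean the initial period in which $\ta$ increases.

Such solutions with $Q=0$ also exist for $k=1$. For instance, let $\ta^4\tilde\rho=\Gamma+M\ta+\Lambda\ta^4$ with $\Gamma,M>0$ and $\Lambda\geq0$. Put $P=a^2\Pi$ and $h=a^2H=(\frac13\ta^4\tilde\rho+\frac{\ep}{12}a^2\Pi^2-ka^2)^{1/2}$. The field equations with $Q=0$ become
\begin{equation}
\psi=\psi(0)+\int_0^a\frac{\Pi}{h}\,da,\qquad \Pi=\frac{1}{\ep a^2}\int_0^a\frac{\Sigma}{h}\,da .
\end{equation}
Here $h(0)>0$, and $\Sigma/a$ is a smooth function of $a$ and $\psi$. On a short interval $[0,a_1]$, the right hand sides therefore define a contraction of a set $|\psi-\psi(0)|\leq1$, $|\Pi|\leq B$, with $B$ large, in the norm $\sup|\psi|+\sqrt{a_1}\sup|\Pi|$. Its fixed point is the required solution.

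\GSL

At the big bang $\phi\,\ta^2\Sigma=a^2\Sigma\to0$, so $W\to-\ep Q^2/2$. If $Q\neq0$, the GSL fails at early times. If $Q=0$, then $P>0$, and $H=\dot{\ta}/\ta+\dot\psi/2$ is positive in the expansion phase. In that phase \eqref{main} integrates to
\begin{equation}\label{Wint}
a^6\Ric=\int_0^{\ta}\phi\;d(\ta^2\Sigma)>0 .
\end{equation}

\result{2}{Assume (A), (B) and $\omega>-3/2$. For any $k$, a big bang solution obeys the GSL throughout its expansion phase if and only if $Q=0$.}

The sufficiency extends to a variable $\omega(\phi)>-3/2$ and to a term $-U(\phi)$ in the Lagrangian \eqref{action}, provided $0\leq\phi U_{,\phi}\leq2U$. Now $W=\phi\,\ta^6(\tilde\tau+4U)-\ep P^2/2$, and the wave equation and the same cancellation give
\begin{equation}
\frac{d}{d\tilde t}\big(\sqrt{\ep}\,P\big)=\frac{\ta^3}{\sqrt{\ep}}\big(\tilde\tau+4U-2\phi U_{,\phi}\big)>0,\qquad dW=\phi\,d(\ta^2\Sigma)+6\phi\,\ta^2\,d(\ta^4U).
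\end{equation}
If $\sqrt{\ep}\,P\to0$ at the big bang, $\phi$ increases, and $\ta^4U$ is nondecreasing in the expansion phase. So $W$ is increasing, and $W\geq-\ep P^2/2$ again implies $W>0$.

\subsection{Radiation and Dust Eras}

In this subsection $k=0$ and $\ep>0$. Equations \eqref{vars}--\eqref{Rv} and the existence for all $N$ remain valid for any such $\ep$. In particular, the GSL holds exactly when $\ep v^2<c$.

\subsubsection{\underline{Case-I : a single fluid}}

For pure radiation $\Sigma=0$, and $W=-\ep Q^2/2$ is constant. This is the failure of the GSL found in \cite{DB}. Equation \eqref{Wint} shows that for $Q=0$ an arbitrarily small amount of dust removes it.

For a constant $w\in[-1,\frac13)$, the general solution is known \cite{GFR}, but the equation
\begin{equation}\label{single}
v'=\frac32(1-w)\Big(1-\frac{\ep v^2}{3}\Big)\Big(\frac{c}{\ep}-v\Big)
\end{equation}
is all that we need. Its only possible fixed point in the range $\ep v^2<3$ is the power law solution $v=c/\ep$ \cite{nariai}.

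\GSL

Every nonconstant solution of \eqref{single} has $\ep v^2\to3>c$ in the past, and violates the GSL there. The power law solution obeys it if and only if $\ep>c$. For $\ep<c$, every solution tends in the future to $\min(c/\ep,\sqrt{3/\ep})>\sqrt{c/\ep}$, and so violates the GSL at all late times. \emph{The bound on $\omega$ in Result 1 is therefore sharp}, for each value of $w_0$.

For dust, the constant of integration $\xi$ of \cite{DB} equals $a^3H(1-\ep v)$. The choice $\xi=0$ made there does involve a loss of generality. For $\omega>-3/2$, every solution with $\xi\neq0$ violates the GSL at early times.

\subsubsection{\underline{Case-II : radiation and dust, $\omega\geq-9/8$}}

For the mixture, Result 1 applies with $w_0=0$ when $\omega>-1$. It remains to consider $0<\ep\leq1$. Let $r\propto\ta$ be the ratio of the dust and radiation densities, and $f=r/(1+r)$. Then $w=(1-f)/3$ and $c=3f/(2+f)$. With $f_*=2\ep/(3-\ep)$ and $z=f/f_*$, equations \eqref{v} become
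\begin{equation}\label{plane}
z'=z(1-f)(1-v),\qquad v'=\Big(1-\frac{\ep v^2}{3}\Big)\Big[z-1+\Big(1+\frac f2\Big)(1-v)\Big].
\end{equation}
The point $(z,v)=(1,1)$ is fixed, and has $\Ric=0$. It is the scaling solution with radiation and matter known from coupled quintessence \cite{amendola}. The origin is a saddle with eigenvalues $\pm1$, and its unstable orbit leaves with $v\simeq3z/[2(3-\ep)]$.

Consider the curve $v=b(z)=2z/(3-z)$, which joins these two points. On it,
\begin{equation}
v'=z(1-b)\,\frac{(3-z)^2-\frac43\ep z^2}{(3-z)^2}\,\frac{3+2\ep}{3(3-\ep)},\qquad \frac{db}{dz}\,z'=z(1-b)\,\frac{6(1-f_*z)}{(3-z)^2}.
\end{equation}
Subtracting, and using $1-b=3(1-z)/(3-z)$, we obtain
\begin{equation}\label{barrier}
\big(v-b(z)\big)'=(4\ep-3)\,\frac{z(1-z)\big[9+6z-(1+\frac23\ep)z^2\big]}{(3-\ep)(3-z)^3}.
\end{equation}

For $\frac34<\ep\leq1$, the unstable orbit starts in the region $0<z<1$, $b(z)<v<1$, because $3/[2(3-\ep)]>2/3$. It cannot leave through the lower boundary, where \eqref{barrier} is positive. It cannot leave through the upper one, where $v'=(1-\ep/3)(z-1)<0$. The corner $(1,1)$ is a fixed point and is not reached at a finite $N$. Hence $v<1$ for all $N$.

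For $\ep=\frac34$, i.e., $\omega=-9/8$, the right hand side of \eqref{barrier} vanishes, and the curve is itself the unstable orbit. It reads $v=2r/(2+r)$, and $dN=dr/[r(1-v)]$ integrates to the exact solution
\begin{equation}\label{exact}
a\propto\frac{r}{(2-r)^2},\qquad \phi\propto\frac{1}{(2-r)^4},\qquad \Ric=6H^2\,\frac{r(2-r)}{(2+r)^2},\qquad 0<r<2 .
\end{equation}

\GSL

On the unstable orbit $c-\ep v^2\simeq3f/2>0$ at early times, so $W$ is initially positive. Since $v<1$ always, \eqref{main} shows that $W$ keeps increasing. The GSL holds at all times.

\subsubsection{\underline{Case-III : radiation and dust, $-3/2<\omega<-9/8$}}

Now $0<\ep<\frac34$ and $f_*<1$. Let $l=\ln\ta$, and let $l_*$ be its value at $z=1$. Equations \eqref{plane} give
\begin{equation}
L=\int_1^v\frac{(y-1)\,dy}{1-\ep y^2/3}+\int_{l_*}^{l}(z-1)\,dl,\qquad L'=-\Big(1+\frac f2\Big)(1-v)^2\leq0 .
\end{equation}
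The first integral tends to $+\infty$ as $\ep v^2\to3$. The second does so as $l\to\pm\infty$, since $z\to0$ in one limit and $z\to1/f_*>1$ in the other. Every orbit thus stays in a compact set in the future. The only invariant subset of the line $v=1$ is the fixed point $(l_*,1)$, so by LaSalle's invariance principle every orbit converges to it. The linearization there is
\begin{equation}
\delta l'=-\delta v,\qquad \delta v'=(1-\ep)\,\delta l-\delta v,
\end{equation}
with eigenvalues $\frac12(-1\pm\sqrt{4\ep-3})$. They are not real, and the point is a stable focus.

\GSL

The function $c-\ep v^2$ vanishes at the focus, and its gradient does not. Every orbit spiralling into the focus therefore changes the sign of $\Ric$ infinitely often, while the fixed point itself has $T_h=0$. Combining this with the preceding cases, we have the following.

\result{3}{A flat universe containing radiation and dust admits a solution which obeys the GSL throughout its Einstein frame expansion if and only if $\omega\geq-9/8$ or $\omega<-3/2$. For $-3/2<\omega<-9/8$, every expanding solution violates the GSL at arbitrarily late times.}

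\subsection{Mass Thresholds}

Condition (B) can fail for a while when a species annihilates, because $\tau$ then falls quickly. We therefore retain only (A), with $k\leq0$ and $\ep>c_0$, and define a number which depends on the matter alone,
\begin{equation}\label{K}
K=\sup_{\ta>0}\ \frac{I(\ta)^2}{\ta^2\Sigma(\ta)},\qquad I(\ta)=\int_0^{\ta}\frac{\Sigma\,d\ta}{\sqrt{\ta^4\tilde\rho}} .
\end{equation}
The integrand is at most $2\sqrt\Sigma$, so $K\leq4\sup_{\ta_1\leq\ta_2}\Sigma(\ta_1)/\Sigma(\ta_2)$. In particular $K$ is finite if (B) fails only within a compact range of $\ta$.

\GSL

By (c) and (d) of section \ref{caseII}, solutions with $Q=0$ exist and have $0<v\leq v_0$. Thus $\phi$ is increasing and $dN\leq d\ln\ta/(1-v_0)$. From \eqref{P} and $3H^2\geq\rho$ we have $P'\leq\sqrt{3\phi}\,\ta\Sigma/(\ep\sqrt{\ta^4\tilde\rho})$. Integration gives
\begin{equation}
P\leq\frac{\sqrt{3\phi}\,I}{\ep-c_0},\qquad u\leq\frac{3\ep K}{2(\ep-c_0)^2}.
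\end{equation}
Since $(\ep-c_0)^2>\ep(\ep-4)$, one has $u<1$, and hence $\Ric>0$, if $\ep\geq4+\frac32K$.

\result{4}{For $k\leq0$ and any thermal history which satisfies (A) and has a finite $K$, the solutions with $Q=0$ obey the GSL at all times if $\omega\geq\frac12+\frac34K$.}

\subsection{Jordan Frame}

We again assume (A) and (B). In this subsection a dot denotes $d/d\tilde t$, and $\tilde R_h$, $\tilde s$, $\tilde T_h$ are defined as before, from the Jordan frame metric. The field equations are
\begin{gather}
3\phi\Big(\tilde H^2+\frac{k}{\ta^2}\Big)=\tilde\rho+\frac{\omega\dot\phi^2}{2\phi}-3\tilde H\dot\phi,\qquad \ddot\phi+3\tilde H\dot\phi=\frac{\tilde\tau}{\ep},\label{J1}\\
-2\phi\Big(\dot{\tilde H}-\frac{k}{\ta^2}\Big)=\tilde\rho+\tilde p+\frac{\omega\dot\phi^2}{\phi}+\ddot\phi-\tilde H\dot\phi .\label{J2}
\end{gather}
Forming the Ricci scalar from them and comparing with \eqref{W}, we get
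\begin{equation}\label{RR}
\tilde\Ric=\omega\Big(\frac{2\tilde\tau}{\ep\phi}-\frac{\dot\phi^2}{\phi^2}\Big)=\frac{2\omega}{2\omega+3}\,\phi\,\Ric .
\end{equation}

\subsubsection{\underline{Case-I : area entropy}}

Suppose that the prescription of \cite{DB} is applied to $\tilde g_{\mu\nu}$, with the total density and pressure read off from its Einstein tensor. Then \eqref{Stot} holds with tildes, and for $\tilde H>0$ the GSL is equivalent to $\tilde\Ric>0$.

\GSL

Consider an instant at which both frames expand and both horizons exist. By \eqref{RR}, the two tests agree if $\omega>0$ or $\omega<-3/2$. If $-3/2<\omega<0$, then $\Ric$ and $\tilde\Ric$ cannot both be positive. If $\omega=0$, then $\tilde T_h$ vanishes identically. \emph{A ghost-free theory can thus pass the test in both frames only if $\omega>0$.} For $\omega>0$ and $k\leq0$ one has $|v|<\sqrt{3/\ep}<1$, so the two frames expand together. Results 1, 2 and 4 therefore carry over for $\omega>0$, wherever the Jordan frame horizon exists.

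\subsubsection{\underline{Case-II : Wald entropy}}

In the formulation of \cite{ANK} the horizon carries the Wald entropy $S_h=8\pi^2\phi\tilde R_h^2$ \cite{wald}. Only the matter enters the Gibbs relation, $\tilde T_h\,dS_{in}=d(\tilde\rho\tilde V_h)+\tilde p\,d\tilde V_h$, and $\tilde T_h$ is required to be positive. Put
\begin{equation}
\eta=\tilde H\tilde R_h,\qquad Y=\tilde R_h\frac{\dot\phi}{\phi},\qquad \mu=\frac{\tilde R_h^2(\tilde\rho+\tilde p)}{\phi}\geq0 .
\end{equation}
Differentiating the two entropies gives
\begin{equation}\label{G1}
\tilde T_h\dot S_{tot}=4\pi\phi\,\eta\,\mathcal{G},\qquad \mathcal{G}=\Big(1-\frac{\tilde s}{2}\Big)\Big(2\tilde s+\frac{Y}{\eta}\Big)+\mu(\tilde s-1).
\end{equation}
The last term is negative in an accelerating universe, so $\tilde T_h>0$ does not by itself decide the sign.

Equations \eqref{s} and \eqref{RR} give $\tilde R_h^2\tilde\tau/(\ep\phi)=\frac12Y^2+3(2-\tilde s)/\omega$. Eliminating $\ddot\phi$ between \eqref{J1} and \eqref{J2}, we then find $\mu=2\tilde s-(\omega+\frac12)Y^2+4\eta Y-3(2-\tilde s)/\omega$. Hence
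\begin{equation}\label{G2}
\mathcal{G}=\tilde s^2+\Big(1-\frac{\tilde s}{2}\Big)\frac{Y}{\eta}+(1-\tilde s)\Big[\Big(\omega+\frac12\Big)Y^2-4\eta Y+\frac{3(2-\tilde s)}{\omega}\Big].
\end{equation}

\GSL

Let $\omega>0$ and $k\geq0$. Consider an instant with $\tilde H>0$, $\dot\phi\geq0$ and $\tilde T_h>0$, so that $0<\eta\leq1$, $Y\geq0$ and $\tilde s<2$. For $1\leq\tilde s<2$, equation \eqref{G1} shows directly that $\mathcal{G}>0$. For $0\leq\tilde s<1$, we use $1-\tilde s/2\geq1-\tilde s$ in \eqref{G2}, and get
\begin{equation}
\mathcal{G}\geq(1-\tilde s)\Big(\omega Y^2-3Y+\frac{3}{\omega}\Big)\geq\frac{3(1-\tilde s)}{4\omega}>0 .
\end{equation}
For $\tilde s<0$, we drop the first two terms of \eqref{G2}, and get
\begin{equation}
\mathcal{G}\geq(1-\tilde s)\Big(\omega Y^2-4Y+\frac{6}{\omega}\Big)\geq\frac{2(1-\tilde s)}{\omega}>0 .
\end{equation}
So $\dot S_{tot}>0$ at every such instant. For $Q=0$ the three conditions hold throughout the expansion phase, by section \ref{caseIII} and \eqref{RR}. For $Q\neq0$, the temperature is negative near the big bang.

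For $k=0$ the three conditions hold at late times whatever $Q$ may be. By Result 1, eventually $\tilde T_h>0$ and $\Omega\geq1-c_0/3\geq\frac13$. The latter gives $H^2\leq\rho$, and so $P'\geq a\Sigma/(\ep\sqrt{\ta^4\tilde\rho})$. By \eqref{Sigma}, (B) and $0<(\ln\ta)'<2$, one has $\ta^4\tilde\rho\leq(C+2N)\Sigma$ for large $N$, with $C$ a constant. As $\Sigma$ is nondecreasing, $P'\to\infty$, and eventually $\dot\phi>0$.

\result{5}{Assume (A), (B) and $\omega>0$. With the Wald entropy, a flat or closed big bang solution has a positive temperature and obeys the GSL throughout its expansion phase if and only if $Q=0$. Every expanding flat solution does so at all sufficiently late times.}

\section{Concluding Remarks}

The test of the GSL for Brans-Dicke cosmology has been extended from special solutions to the general solution, with mixtures of fluids and with spatial curvature. The main tool is the identity \eqref{main}. It makes $a^6\Ric$, which has the sign of the horizon temperature, grow with the Jordan frame scale factor. \\

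The test does not favour a negative $\omega$. The range $\omega<-3/2$ passes in the Einstein frame because the scalar field is a ghost. The range $-3/2<\omega\leq0$ cannot pass in both frames. For every $\omega>0$, including the large values required by local experiments, there are universes with radiation, dust and vacuum energy which pass throughout their expansion. For flat and closed models this holds in all three formulations considered. What the GSL selects for a positive $\omega$ is the initial condition, and it is the one chosen by Brans and Dicke. \\

Some limitations should be noted. As in the earlier work, thermal equilibrium with the horizon is an assumption. The Wald entropy has not been treated for open models, and $K$ has not been evaluated for the Standard Model plasma. In the range $-3/2<\omega\leq-1/(1-w_0)$, the late time behaviour has been settled only for flat models with a single fluid or with radiation and dust. The bound $-9/8$ found for the latter, which lies below the bound $-1$ for dust alone, shows that the answer in this range depends on the composition of the mixture.

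\end{document}
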